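\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\begin{document}
\title{Deformations of Dessins d'Enfants:\\
a Sharp Threshold for General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Kitaev obtained algebraic solutions of the sixth Painlev\'e equation from one
dimensional deformations of Belyi functions, and conjectured that such
deformations always admit a rational parameter. We study deformations of any
dimension $m$. Suppose that $r$ of the zeros, poles and $1$-points are
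single-valued functions of the parameters, and put $\rho=r-m-2$. We prove that
the parameter variety is of general type if $\rho\geq9$ and
$\rho(\rho-3)>2m+4$, whatever the degree and the multiplicities. If
$\rho(\rho-3)<2m$, it can be a Fano variety. The number of points that forces
general type is thus $m+\sqrt{2m}+O(1)$. We determine it exactly for a set of
$m$ of density one, and within one for all $m\geq20$. For fixed $m$, almost all
ramification types admit only deformations of general type.
\vspace{12pt}\\
{\bf 2020 Mathematics Subject Classification}: 14H57, 14H30, 14E08, 34M56.
\vspace{12pt}\\
Short title: Deformations of Dessins and General Type
\end{abstract}

\section{Introduction}
This paper concerns the rational functions that serve as $R$-parts of
$RS$-transformations in Kitaev's work \cite{K}. A function of degree $n$ with
$n+2+m$ distinct zeros, poles and $1$-points has $m$ further critical points.
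When these are simple and their values are distinct, it belongs to an $m$
dimensional family, called a deformation of a Belyi function. Pulling back a
hypergeometric equation along such a family gives an algebraic isomonodromic
deformation. For suitable families with $m=1$, the moving critical point solves
the sixth Painlev\'e equation \cite{D,K}.

To write these solutions down one needs a parametrization of the family.
Conjecture~2.2 and Corollary~2.1 of \cite{K} predict that for $m=1$ a rational
one always exists. This holds for all $100$ one dimensional families tabulated by
van Hoeij and Kunwar \cite{HK}. It is known not to hold in general: the classical
Zolotarev polynomials are parametrized by modular curves (see \cite{P}). We ask
which property of the ramification type rules out a rational parametrization, and
we allow any $m$, as is needed for isomonodromic systems in several variables.

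Our answer involves only one number besides $m$. It is the number $r$ of points in
the fixed fibres that are rational functions on the parameter variety. A
multiplicity that occurs just once in its fibre always gives such a point. Once
$r$ passes an explicit threshold, close to $m+\sqrt{2m}$, the parameter variety
is of general type. We assume nothing about the degree, the multiplicities or the
monodromy group, and the conclusion holds for every irreducible component.
Examples show that for most $m$ the threshold cannot be lowered by even one point.

The paper is arranged as follows. Section~\ref{sec:main} states the results and
constructs the Fano examples. In Section~\ref{sec:can} we attach a metric tree to
each degeneration and bound the canonical class from below by a sum over its
edges. Section~\ref{sec:weights} estimates the weight of one edge. Edges may be
very short, so these estimates alone are not enough, and
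Section~\ref{sec:proof} completes the proof with an integrality property of the
trees. Section~\ref{sec:ex} treats dimensions one and two, and typical
ramification types.

\medskip\noindent
{\bf Comments on Related Work.}
The algebraic solutions of the sixth Painlev\'e equation were classified by
Lisovyy and Tykhyy \cite{LT}, and the complete pull-back solutions of Garnier
systems with non-elementary monodromy by Diarra \cite{Di}. Vid\=unas and Kitaev
\cite{VK} computed a family in which labelling two points raises the genus of
the parameter curve from $0$ to $3$. Euler characteristics of related curves are
studied in \cite{CGPT}. Farkas and Mullane \cite{FM} studied the Kodaira
dimension of Hurwitz spaces of simple covers with ordered branch points. Here
the covering curve has genus zero, the fixed fibres are arbitrary, and the
moving branch points need not be ordered. I know of no earlier criterion for
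general type in this setting.

The plan of computing a canonical class by the Riemann--Roch theorem and then
controlling the boundary goes back to Harris and Mumford \cite{HM}. Relations
among boundary divisors of genus zero Hurwitz spaces have been used for
enumeration, for example in \cite{Z}. The power sum equations in
Theorem~\ref{th:fano} are familiar from the theory of plane trees \cite{LZ}.

\section{Deformations and Their Distinguished Points}\label{sec:main}
Let $M$ be a smooth irreducible complex projective variety of dimension
$m\geq1$, let $K=\CC(M)$, and let $R\in K(x)$ have degree $n$. Fix a set
$\Sigma\subset\PP^1(\CC)$ of $h+2$ points, where $h\geq1$. Denote by
$x_1,\ldots,x_N\in\PP^1(\overline K)$ the distinct points of $R^{-1}(\Sigma)$.

\begin{definition}\label{def}
The function $R$ is an $m$ dimensional deformation with parameter variety $M$ if
\begin{equation}\label{eq:N}
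N=hn+m+2
\end{equation}
and the cross-ratios of the $x_i$ generate a field of transcendence degree $m$.
A point $x_i$ is distinguished if it lies in $\PP^1(K)$.
\end{definition}

By the Riemann--Hurwitz formula, (\ref{eq:N}) says that $R$ has $m$ critical
points outside $R^{-1}(\Sigma)$, counted with multiplicity. For
$\Sigma=\{0,1,\infty\}$ this is the number $m$ of \cite[Proposition~2.1]{K}. In
that case we use the notation $R(\ldots|\ldots|\ldots)$ of \cite{K} for the
{\it type}, that is, the three partitions of $n$ given by the multiplicities.

\begin{remark}\label{rem:bach}{\rm
Following \cite{LZ}, call a part a {\it bachelor} if it occurs exactly once in
its partition. Take a type with at least three bachelors and any irreducible
component of the space of functions of this type with $m$ further simple branch
points. Place three bachelors at $0,1,\infty$, and let $K$ be the field generated
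by the coefficients. This is a deformation in the sense of
Definition~\ref{def}, and every bachelor is distinguished. Any other
parametrization of the component dominates $M$.

In an $RS$-transformation the singular points of the resulting system are
labelled, because they are its independent variables. They are then distinguished
as well.}
\end{remark}

\begin{theorem}\label{th:main}
Let $R$ be an $m$ dimensional deformation with at least $r$ distinguished points,
and put $\rho=r-m-2$.\\
{\rm1.} If $\rho\geq8$ and $\rho(\rho-3)\geq2m+4$, then $M$ carries a non-zero
pluricanonical form. In particular, $M$ is not uniruled and has no rational
parametrization.\\
{\rm2.} If $\rho\geq9$ and $\rho(\rho-3)>2m+4$, then $M$ is of general type.\\
For $m=1$ the numbers $8$ and $9$ may be replaced by $6$ and $7$.
\end{theorem}
The proof occupies Sections~\ref{sec:can}--\ref{sec:proof}. We first show that
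the quadratic condition is needed.

\begin{theorem}\label{th:fano}
Let $m\geq1$, $\rho\geq2$ and $p=m+\rho$. Let $a_1,\ldots,a_p$ be distinct
positive integers with sum $n$. The type
$$
R(a_1+\ldots+a_p\,|\,\rho+1+\ldots+1\,|\,n)
$$
has $m+2+\rho$ bachelors. It has an $m$ dimensional deformation whose parameter
variety is a smooth complete intersection with canonical bundle
$\mathcal O\bigl(\frac12\rho(\rho-3)-m\bigr)$. This variety is Fano if
$\rho(\rho-3)<2m$, and has trivial canonical bundle if $\rho(\rho-3)=2m$.
\end{theorem}
{\it Proof.}
Put $R=\prod_i(1-s_ix)^{a_i}$. Expanding $\log R$, we see that $R-1$ vanishes to
order at least $\rho$ at $x=0$ precisely on the variety
$$
M=\Bigl\{s\in\PP^{p-1}:\ \sum_ia_is_i^j=0,\quad j=1,\ldots,\rho-1\Bigr\}.
$$
At each point of $M$ the $s_i$ take at least $\rho$ distinct non-zero values.
Otherwise a Vandermonde determinant would force a non-empty sum of the $a_i$ to
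vanish. The Jacobian matrix therefore has rank $\rho-1$. So $M$ is a smooth
complete intersection of dimension $m$, and hence is irreducible. Its canonical
bundle is $\mathcal O(d)$ with $d=\binom\rho2-p=\frac12\rho(\rho-3)-m$.

The loci $s_i=0$, $s_i=s_j$ and $\sum a_is_i^\rho=0$ in $M$ are given by systems
of the same form, with one variable fewer or one equation more. They have
dimension $m-1$. A general $R$ thus has $p$ distinct zeros and a $1$-point of
multiplicity exactly $\rho$. There remain
$2n-2-(n-p)-(n-1)-(\rho-1)=m$ critical points. The cross-ratios of
$0,\infty,1/s_1,\ldots,1/s_p$ generate $\CC(M)$, so the family has $m$ moduli. By
the Riemann existence theorem, the remaining critical points must have $m$
distinct non-constant values. Hence $R$, normalized by $s_1=1$, is a deformation
of the stated type. Its bachelors are the $p$ zeros, the pole and the origin.
\hfill$\Box$

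\begin{corollary}\label{cor:sharp}
Let $r_0(m)$ be the least $r$ such that every $m$ dimensional deformation with at
least $r$ distinguished points has a parameter variety of general type. Let
$m\geq20$, and let $\rho_*$ be the least positive integer with
$\rho_*(\rho_*-3)>2m$. Then
$$
m+2+\rho_*\leq r_0(m)\leq m+3+\rho_*.
$$
The first inequality is an equality unless
$\frac12\rho_*(\rho_*-3)\in\{m+1,m+2\}$.
\end{corollary}
{\it Proof.}
Here $\rho_*\geq9$. Theorem~\ref{th:fano} with $\rho=\rho_*-1$ gives the lower
bound. Theorem~\ref{th:main} applies to $\rho_*+1$, and it applies to $\rho_*$
outside the two excepted cases.\hfill$\Box$

\begin{remark}{\rm
The sharpness concerns general type and uniruledness. I do not claim that the
Fano varieties above are unirational. Theorem~\ref{th:main} is a sufficient
condition, and it does not classify the rational families with few distinguished
points.}
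\end{remark}

\section{Degenerations and the Canonical Class}\label{sec:can}
From now on we fix $r$ distinguished points, and use this word for them only.
We put $L=m+2$, so that $r=L+\rho$.

Let $\varphi:\widetilde M\to M$ be the normalization of $M$ in the Galois
extension $K(x_1,\ldots,x_N)$. The $x_i$ define a morphism
$U\to\overline M_{0,N}$ on a smooth open set $U\subset\widetilde M$ whose
complement has codimension at least two. We shrink $U$ by further sets of such
codimension when needed. Let $\pi:X\to U$ be the induced family of stable curves,
and write $x_i$ also for its sections. The {\it fibre over} a prime divisor means
the geometric fibre over its generic point. For a component $v$ of such a fibre,
$\val(v)$ is the number of its special points, that is, of nodes and marked
points.

\begin{proposition}\label{pr:excess}
The function $R$ extends to a morphism $X\to\PP^1$. In the fibre over a prime
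divisor, let $n_v$ be the degree of $R$ on $v$, and define the excess
$$
e(v)=\val(v)-2-hn_v.
$$
Then $e(v)\geq0$ and $\sum_ve(v)=m$. If $e(v)=0$, then $R$ is constant on every
component adjacent to $v$.
\end{proposition}
{\it Proof.}
After a finite extension of the local ring of the divisor, $(\PP^1,x_i,R)$ has a
limit as a pointed stable map \cite{FP}. For $\sigma\in\Sigma$, the set
$R^{-1}(\sigma)$ has pure codimension one in the total space. It therefore
consists of sections $x_i$ and of components on which $R$ is constant. If
$n_v>0$, it follows that all points of $v$ over $\Sigma$ are special. By the
Riemann--Hurwitz formula there are at least $hn_v+2\geq3$ of them. If $n_v=0$,
then $\val(v)\geq3$ by stability of the map.

So the source of the limit is a stable curve, and the family is a base change of
$X$. By flat descent $R$ extends to $X$. We have also shown that $e(v)\geq0$,
with strict inequality if $n_v=0$. Since $\sum(\val(v)-2)=N-2$, the excesses add
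up to $m$.

If $e(v)=0$, then $n_v>0$ and every node of $v$ lies in some $R^{-1}(\sigma)$.
The sections avoid the nodes. Hence the other component through the node is
contained in $R^{-1}(\sigma)$.\hfill$\Box$
\medskip

Let $E\subset M$ be a prime divisor. Choose a divisor of $U$ above it, and extend
$\ord_E$ to the corresponding valuation with values in $\mathbb Q$. Let $T=T_E$
be the dual tree of the fibre, with a half-line added for each $x_i$. The edge of
a node with local equation $y_1y_2=f$ is given the length $\ord_Ef$.

An interior point of an edge cuts $T$ into two {\it sides}. Let a side $S$
contain $N_S$ of the points $x_i$, and put $n_S=\sum_{v\in S}n_v$. We attach to
$S$ the number $k$ of distinguished points in it, and the numbers
\begin{equation}\label{eq:data}
w=\frac{n_S}n,\qquad \ell=N_S-hn_S=1+\sum_{v\in S}e(v).
\end{equation}
The opposite side has the data $(r-k,\,L-\ell,\,1-w)$ in place of $(k,\ell,w)$.
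In particular, $1\leq\ell\leq L-1$.

If a function $f(k,\ell,w)$ takes equal values on opposite sides, put
$$
[f]=\sum_E\Bigl(\sum_{\text{finite edges of }T_E}\text{length}\cdot f\Bigr)E .
$$
Let $B$ be the sum of those $E$ for which $T_E$ has a finite edge. The sign
$\sim$ denotes $\mathbb Q$-linear equivalence. We abbreviate
$$
\Delta=\ell-Lw,\quad \mu=k-rw,\quad
P=\ell(1-2w)+Lw^2,\quad Q=k(1-2w)+rw^2.
$$
Passing to the opposite side changes the signs of $\Delta$ and $\mu$, and
preserves $P$ and $Q$.

\begin{proposition}\label{pr:can}
There is an effective $\mathbb Q$-divisor $D$ on $M$ such that
\begin{equation}\label{eq:can}
K_M+B\sim\bigl[\tfrac12(P+\Delta^2)-1\bigr]+D.
\end{equation}
Moreover,
\begin{equation}\label{eq:null}
[Q-\mu^2]\sim0,\qquad[\mu(\mu-\Delta)]\sim0.
\end{equation}
\end{proposition}
{\it Proof.}
We argue on $U$, and at the end apply $\varphi_*/\deg\varphi$. On $U$ the bracket
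is formed with the integer thicknesses of the nodes, and it is defined for any
function of the side that takes equal values on opposite sides. For functions of
$k,\ell,w$ it is the pull-back of the bracket on $M$.

Above a divisor not in $B$, normalize three distinguished points at
$0,1,\infty$. The $x_i$ then have distinct reductions, so the inertia group fixes
each of them and is trivial. Hence $\varphi^*(K_M+B)=K_U+B_U$, where $B_U$ is the
reduced preimage of $B$.

Write $\omega=\omega_{X/U}$, $\xi=\sum x_i$ and
$G=R^*\Omega_{\PP^1}(\log\Sigma)$. We use the following standard facts on
families of nodal curves of genus zero \cite[Chapter~XIII]{ACG}, where
$\langle A,A'\rangle=\pi_*(A\cdot A')$:
$$
\langle\omega,\omega\rangle\sim-[1],\qquad
c_1(\mathbf R\pi_*A)\sim\tfrac12\langle A,A-\omega\rangle .
$$
Also, $\mathcal E_1=\pi_*\omega^2(\xi)$ is the pull-back of the logarithmic
cotangent bundle of $\overline M_{0,N}$.

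{\bf1. A lower bound for $K_U+B_U$.}
Pull-back of forms gives a map $\mathcal E_1\to\Omega_U(\log B_U)$. It is
generically surjective by Definition~\ref{def}. The differential of $R$ is a map
$G\to\omega(\xi)$, and it induces a map from
$\mathcal E_2=\pi_*(\omega\otimes G)$ to $\mathcal E_1$. Both $\omega^2(\xi)$ and
$\omega\otimes G$ have no $H^1$ on fibres. So $\mathcal E_1$ and $\mathcal E_2$
are vector bundles, of ranks $N-3$ and $hn-1$. The difference of the ranks is $m$.

The map $\mathcal E_2\to\mathcal E_1$ is injective on fibres. Indeed, an element
of the kernel vanishes on all components with $n_v>0$. On a connected component
$Y$ of the union of the others, $G$ is trivial, so the element is a section of
$\omega_Y$. It vanishes because $Y$ has arithmetic genus zero.

The composite $\mathcal E_2\to\Omega_U(\log B_U)$ is zero. To see this, lift a
tangent vector at a general point of $U$ to local vector fields
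$\partial_\alpha$ tangent to the sections. The cocycle
$\partial_\alpha-\partial_\beta$ is its Kodaira--Spencer class. The values and
multiplicities of $R$ at the $x_i$ are constant, so each $\partial_\alpha R$ is a
regular section of $G^{-1}$. The image of the class in $H^1(G^{-1})$ is therefore
zero, and Serre duality gives the assertion.

We obtain a generically bijective map of bundles
$\mathcal E_1/\mathcal E_2\to\Omega_U(\log B_U)$. Its determinant shows that
$K_U+B_U-c_1(\mathcal E_1)+c_1(\mathcal E_2)$ is effective.

{\bf2. Intersection numbers.}
Put $\gamma=G/(hn)$. It has degree $1$ on fibres and degree $w$ on a side, and
$\langle\gamma,\gamma\rangle\sim\langle\gamma,x_i\rangle\sim0$. For a class $A$
of degree $d$ on fibres, put $A^\flat=\deg_SA-dw$. Then
\begin{equation}\label{eq:pair}
\langle A,A'\rangle\sim d\langle\gamma,A'\rangle+d'\langle\gamma,A\rangle
-[A^\flat A'^\flat].
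\end{equation}
Indeed, subtracting multiples of $\gamma$ reduces this to the case $d=d'=0$. Then
$A$ is represented by a vertical divisor. For a node of thickness $j$, the
divisor with multiplicity $j$ on one side $S$ and $0$ on the other has degree
$-1$ on $S$. Modulo whole fibres, $A$ is the sum of these divisors with the
coefficients $-\deg_SA$. This gives (\ref{eq:pair}).

We have $\omega^\flat=2w-1$, so (\ref{eq:pair}) with $A=A'=\omega$ yields
$\langle\gamma,\omega\rangle\sim[w(1-w)]$. The class $Z=\xi-G$ has degree $L$ on
fibres, $Z^\flat=\Delta$ and $\langle\gamma,Z\rangle\sim0$. Hence
$$
\langle Z,Z\rangle\sim-[\Delta^2],\qquad
\langle\omega,Z\rangle\sim[Lw(1-w)+(1-2w)\Delta]=[P].
$$
By adjunction $\langle\omega+\xi,\xi\rangle\sim0$, so
$\langle\omega,G\rangle\sim-\langle\omega,Z\rangle-\langle Z,Z\rangle$. Therefore
\begin{align*}
c_1(\mathcal E_1)-c_1(\mathcal E_2)
&\sim\tfrac12\langle2\omega+\xi,\omega+\xi\rangle-\tfrac12\langle\omega+G,G\rangle\\
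&\sim\langle\omega,\omega\rangle+\tfrac12\langle\omega,Z\rangle
-\tfrac12\langle Z,Z\rangle .
\end{align*}
This proves (\ref{eq:can}).

{\bf3. The relations.}
Distinct sections are disjoint, so (\ref{eq:pair}) gives
$[x_i^\flat x_j^\flat]\sim0$ for $i\neq j$. Here $x_i^\flat$ is $1-w$ or $-w$,
according as $x_i$ lies in $S$ or not. The sum of all the $x_i^\flat$ is
$\Delta$. Over the distinguished points their sum is $\mu$, and the sum of their
squares is $Q$. Summing over pairs of distinguished points gives the first
relation in (\ref{eq:null}). Summing over pairs with exactly one distinguished
point gives the second.\hfill$\Box$

\section{The Weight of an Edge}\label{sec:weights}
The relations (\ref{eq:null}) allow us to change the function in (\ref{eq:can}).
For a rational $\varepsilon\geq0$, define the {\it weight}
$$
c=\frac{P+\Delta^2}2-1+(1-\varepsilon)\frac{Q-\mu^2}2
+\Bigl(1-\frac{2+\varepsilon(r-1)}\rho\Bigr)\mu(\mu-\Delta).
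$$
It takes equal values on opposite sides, and
\begin{equation}\label{eq:K}
K_M\sim[c]-B+D.
\end{equation}
Put
$$
t=k-\ell,\qquad
\eta=\frac{\rho(\rho-1)-2r-\varepsilon r(r-1)}\rho .
$$
Since $\mu-\Delta=t-\rho w$, expansion in powers of $w$ gives
\begin{equation}\label{eq:c}
c=k-1+\frac{t(t-1)}2-\frac{2kt}\rho
+\varepsilon k\Bigl(\frac{k-1}2-\frac{(r-1)t}\rho\Bigr)
+\frac\eta2(\rho w^2-2tw).
\end{equation}
The threshold enters through the identity
$\rho(\rho-1)-2r=\rho(\rho-3)-2m-4$. In Case~1 of Theorem~\ref{th:main} we take
$\varepsilon=0$. In Case~2 we take $\varepsilon>0$ sufficiently small. In both
cases $0\leq\eta\leq\rho$. Consequently, for fixed $k$, the weight is a convex
function of $(\ell,w)$.

\begin{proposition}\label{pr:weights}
Let $0\leq k\leq r$ and $1\leq\ell\leq L-1$ be integers, and let $0\leq w\leq1$.
Then $c\geq0$. More precisely:\\
{\rm(a)} $c\geq\frac12\ell(\ell+1)-1$ if $k=0$, and $c\geq\frac12\ell(\ell-1)$ if
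$k=1$;\\
{\rm(b)} $c\geq1$ if $2\leq k\leq r-2$ and $2\leq\ell\leq L-2$;\\
{\rm(c)} $c\geq\min\{1,(k-1)/\rho\}$ if $2\leq k\leq r-2$ and $\ell=1$.\\
In Case~{\rm2} the inequalities {\rm(b)} and {\rm(c)} are strict.
\end{proposition}
{\it Proof.}
If $t\leq0$, then (\ref{eq:c}) gives
$$
c\geq k-1+\tfrac12t(t-1)+\tfrac12\varepsilon k(k-1).
$$
This proves (a), since $k\leq1$ implies $t\leq0$. It also gives
$c\geq1+\varepsilon$ for $k\geq2$ and $t\leq0$. Passing to the opposite side
replaces $t$ by $\rho-t$. So (b) and (c) hold whenever $t\leq0$ or $t\geq\rho$.

Let $0<t<\rho$, put $\tau=t/\rho$, and first take $\varepsilon=0$. The last term
of (\ref{eq:c}) is smallest at $w=\tau$. Substituting $k=\ell+\rho\tau$ and
$r=L+\rho$, we find
$$
c\geq\ell(1-\tau)^2+(L-\ell)\tau^2+\frac\rho2\,\tau(1-\tau)-1 .
$$
In (b) both $\ell$ and $L-\ell$ are at least $2$, whence
$$
c\geq1+\Bigl(\frac\rho2-4\Bigr)\tau(1-\tau).
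$$
In (c) we have $L-\ell\geq2$ and $\tau=(k-1)/\rho$, whence
$$
c\geq\tau+\Bigl(\frac\rho2-3\Bigr)\tau(1-\tau).
$$
Thus (b) holds for $\rho\geq8$ and (c) for $\rho\geq6$. They are strict for
$\rho\geq9$ and $\rho\geq7$, respectively. For $m=1$ the range of $\ell$ in (b)
is empty, which accounts for the smaller constants. There are finitely many pairs
$(k,\ell)$, and $w$ ranges over a compact set, so the strict inequalities persist
for small $\varepsilon>0$.

Finally, (a)--(c) and their versions for the opposite side cover all cases.
Hence $c\geq0$.\hfill$\Box$

\section{Proof of the Main Theorem}\label{sec:proof}
Fix a component $E$ of $B$. Its coefficient in $[c]$ is $\int_Tc$, where the
integral is taken with respect to length. The half-lines contribute nothing,
because $c=0$ for the data $(0,1,0)$ and $(1,1,0)$. By (\ref{eq:K}), we must show
that this integral is at least $1$.

Let $F$ be the completion of the maximal unramified extension of $(K,\ord_E)$.
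Its value group is $\mathbb Z$ and its residue field is algebraically closed. As
usual, we identify $T$ with the tree of closed discs spanned by the $x_i$ in
$\PP^1(\overline F)$.

Call a point of $T$ {\it integral} if it is the disc $\ord z\geq0$ for some
coordinate $z$ defined over $F$. Given a direction at such a point, we can choose
$z$ so that this direction is $\ord z>0$.

Let $T_0\subset T$ be the subtree spanned by the distinguished points. Its branch
points are integral and lie at integer distances from one another. So $T_0$
divides into {\it unit segments} with integral ends. Each of them has the form
$\{\ord z\geq s\}$, $0\leq s\leq1$, for a coordinate $z$ over $F$.

\begin{proposition}\label{pr:int}
Let $z$ be a coordinate over $F$ such that the disc $\ord z\geq0$ is a point of
$T$. For $s>0$, let $\ell(s)$ be the value of $\ell$ on the side $\ord z>s$ if
this side contains some $x_i$, and put $\ell(s)=0$ otherwise. Then $\ell(s)$ is
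non-increasing. If it drops by $j$ at $s$, then $js\in\mathbb Z$. In particular,
the mean of $\ell$ over a unit segment of $T_0$ is an integer.
\end{proposition}
{\it Proof.}
Monotonicity follows from (\ref{eq:data}) and $e(v)\geq0$. Take a general
$\sigma_*\in\CC$. Exactly $n_v$ points of $R^{-1}(\sigma_*)$ specialize to the
component $v$, and none specializes to a node. Those of the discs $\ord z>s$ that
contain no $x_i$ specialize to a single point of the fibre, so they miss
$R^{-1}(\sigma_*)$. Therefore, away from the jumps,
$$
\ell(s)=\#\{i:\ord z(x_i)>s\}-h\,\#\{y\in R^{-1}(\sigma_*):\ord z(y)>s\}.
$$
The sets $\{x_i\}$ and $R^{-1}(\sigma_*)$ are defined over $F$. By the Newton
polygon, the number of roots of a polynomial over $F$ that have valuation $s$,
multiplied by $s$, is an integer. This proves the assertion on jumps. The
integral of $\ell$ over $(0,1)$ is its last value plus the sum of the products
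$js$, so it is an integer.\hfill$\Box$
\medskip

Call a unit segment {\it inner} if each of its sides contains at least two
distinguished points.

\begin{proposition}\label{pr:one}
We have $\int_Tc\geq1$. In Case~{\rm2} the inequality is strict if $T_0$ has an
inner segment.
\end{proposition}
{\it Proof.}
Since $c\geq0$, it suffices to integrate over a part of $T$. On a unit segment
$k$ is constant. By convexity, the integral over the segment is at least
$c(k,\bar\ell,\bar w)$, where the bars denote means. The number $\bar\ell$ is an
integer, so Proposition~\ref{pr:weights} applies. There are three possibilities.

{\bf1. Some inner segment has $2\leq\bar\ell\leq L-2$.}
The assertion follows from (b).

{\bf2. Inner segments exist, and each has $\bar\ell\in\{1,L-1\}$.}
Then $\ell$ is constant on each inner segment, and exactly one of its sides has
total excess zero. Orient the segment away from that side. The inner segments
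form a finite tree, so this orientation has a sink $O$. Every direction at $O$
that begins with an inner segment has total excess zero.

The point $O$ is a vertex of $T$. Otherwise it would have just two directions,
both of this kind, and the total excess $m$ would be zero. An inner direction at
$O$ contains a branch point of $T_0$, so it contains a vertex adjacent to $O$.
That vertex has excess zero. By Proposition~\ref{pr:excess}, $n_O=0$, and hence
$$
\val(O)=e(O)+2\leq L.
$$
Let $k_1,k_2,\ldots$ be the numbers of distinguished points in those directions
at $O$ that contain any. Then $\sum(k_i-1)\geq r-L=\rho$. Each direction with
$k_i\geq2$ begins with an inner segment on which $\ell=1$. By (c), these segments
together contribute at least
$$
\sum_i\min\{1,(k_i-1)/\rho\}\geq1,
$$
and strictly more in Case~2.

{\bf3. There is no inner segment.}
Then $T_0$ has a single branch point $O$, which is integral, and
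$\val(O)\geq r>L$. Since $e(O)\leq m$, this forces $n_O>0$. As $E$ is a component
of $B$, the vertex $O$ has a neighbour $v$. By Proposition~\ref{pr:excess},
$e(v)>0$. So $\ell$ has a value $\ell_0\geq2$ at the beginning of the direction
from $O$ to $v$.

If this direction contains a distinguished point, its first unit segment has
$k=1$ and $\bar\ell>1$. Then $\bar\ell\geq2$, and by (a) the segment contributes
at least $1$.

Otherwise $k=0$ throughout this direction. Choose $z$ over $F$ so that the
direction is $\ord z>0$, and let $s_1>0$ be the first jump of $\ell(s)$. The size
of the jump is at most $\ell_0$, so $s_1\geq1/\ell_0$ by
Proposition~\ref{pr:int}. The interval $0<s<s_1$ lies in $T$, and on it (a) gives
$$
c\geq\tfrac12\ell_0(\ell_0+1)-1\geq\ell_0 .
$$
This interval contributes at least $1$.\hfill$\Box$
\medskip

\noindent{\it Proof of Theorem}~\ref{th:main}.
By Proposition~\ref{pr:one}, the divisor $D'=[c]-B+D$ is effective. By
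(\ref{eq:K}), $K_M\sim D'$. This proves Case~1.

A cross-ratio of distinguished points can have a pole along $E$ only if $T_0$ has
an inner segment. In Case~2 all such $E$ occur in $D'$ with positive
coefficients. So all these cross-ratios, together with $1$, are sections of a
sufficiently large and divisible multiple of $D'$. It remains to show that they
generate a field of transcendence degree $m$.

Place three distinguished points at $0,1,\infty$. Let $\partial$ be a derivation
of $K$ over $\CC$ that annihilates these cross-ratios. Let it act on the
coefficients of $R$, and consider the vector field
$$
V=\frac{\partial R}{dR/dx}\,\frac d{dx}.
$$
The values and multiplicities of $R$ at the $x_i$ are constant, so $V$ is regular
at $x_i$, with value $-\partial x_i$. Its poles lie at the other critical points
and have total order at most $m$. If $V\neq0$, it therefore has at most $m+2$
zeros. But it vanishes at the $r>m+2$ distinguished points. Hence $V=0$, and
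$\partial x_i=0$ for all $i$. By Definition~\ref{def}, $\partial=0$. The
cross-ratios thus have transcendence degree $m$, and $M$ is of general type.
\hfill$\Box$

\section{Examples and Typical Types}\label{sec:ex}
The first four examples show what Theorem~\ref{th:main} says in dimensions one
and two.

\medskip\noindent
{\bf1. A type of degree six.}
The type $R(3+2+1|3+2+1|3+2+1)$ has $m=1$ and nine bachelors. So none of its
deformations satisfies the genus zero clause of \cite[Conjecture~2.2]{K}. Such
deformations exist. Take the disjoint union of the monodromy triples of Belyi
functions of the types $R(1+1|2|2)$ and $R(3+1|3+1|3+1)$. Multiply the first
permutation by a transposition that joins one of its fixed points from each
piece. Together with this transposition we get the required transitive quadruple.

\medskip\noindent
{\bf2. Eight points on a rational curve.}
Define $P_1$ and $P_2$ by $(y+1)^3(y+b)^2=P_2(y^2)+yP_1(y^2)$, that is,
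$$
P_1=x^2+(b^2+6b+3)x+b(3b+2),\qquad P_2=(2b+3)x^2+(3b^2+6b+1)x+b^2 .
$$
Multiplying the defining identity by its image under $y\mapsto-y$, we obtain
$$
R=\frac{xP_1^2}{(x-1)^3(x-b^2)^2},\qquad R-1=\frac{P_2^2}{(x-1)^3(x-b^2)^2}.
$$
The type is $R(2+2+1|2+2+1|3+2)$. The discriminants of $P_1$ and $P_2$ are
$(b+1)^3(b+9)$ and $(b+1)^3(9b+1)$. Both become squares on the conic
$\alpha^2+\beta^2=10$, where $\alpha^2=(b+9)/(b+1)$ and $\beta^2=(9b+1)/(b+1)$.
Over this conic all eight points are distinguished. So for $m=1$ the bound
$r\geq9$ of Case~1 is exact.

\medskip\noindent
{\bf3. Nine points on an elliptic curve.}
Take $R=s(1-x^2)$ and $\Sigma=\{\infty,0,1,2,3\}$, and adjoin $\sqrt{1-j/s}$ for
$j=1,2,3$. All nine points become distinguished. The parameter curve covers the
$s$-line with group $(\mathbb Z/2)^3$ and four branch points, so its genus is
one. For $m=1$ the bound $r\geq10$ of Case~2 is therefore exact.

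\medskip\noindent
{\bf4. Twelve points on a K3 surface.}
Take $R=x+\alpha+\beta/x$ and $\Sigma=\{\infty,1,\ldots,5\}$. Adjoin $X_j$ with
$X_j^2=(j-\alpha)^2-4\beta$ for $j=1,\ldots,5$. Then $m=2$, and all twelve points
are distinguished. The parameter surface is
$$
X_{j-1}^2-2X_j^2+X_{j+1}^2=2,\qquad j=2,3,4 .
$$
This is B\"uchi's K3 surface, whose closure is a smooth intersection of three
quadrics in $\PP^5$ \cite{V}. Here $\rho=8$ and $\rho(\rho-3)>2m+4$. So the
condition $\rho\geq9$ in Case~2 cannot be weakened, and $r_0(2)=13$.
\medskip

Finally, we show that Theorem~\ref{th:main} applies to almost every type. An
{\it $m$-type} of degree $n$ is an ordered triple of partitions of $n$ with
$n+2+m$ parts in all.

\begin{proposition}\label{pr:typical}
Fix $m\geq1$, and let $n$ be sufficiently large. Apart from a proportion at most
$e^{-\sqrt n/10}$, the $m$-types of degree $n$ have more than $\sqrt n/2$
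bachelors. All deformations of these types have parameter varieties of general
type.
\end{proposition}
{\it Proof.}
Subtract $1$ from every part and discard the zeros. This identifies the $m$-types
with triples of partitions of numbers $N_1,N_2,N_3$ with sum $2n-2-m$, in which
the $i$-th partition has at most $n-N_i$ parts.

Choose the $N_i$ as nearly equal as possible. Then $n-N_i\geq N_i/2-2$. The number
of partitions of $N_i$ with more than $N_i/2-2$ parts is at most
$\sum_{j\leq N_i/2+2}p(j)=o(p(N_i))$, where $p$ is the partition function. By the
Hardy--Ramanujan formula, there are at least $\exp((2\pi+o(1))\sqrt n)$ types.

Now give a triple the weight $2^{-b}$, where $b$ is the number of parts that
occur once in their partition. Each of these parts comes from a bachelor. For
$q=e^{-u}$ with $u>0$, the number of types with at most $\sqrt n/2$ bachelors is
therefore at most
$$
2^{\sqrt n/2}q^{-2n}\prod_{j\geq1}\Bigl(\frac1{1-q^j}-\frac{q^j}2\Bigr)^3
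\leq\exp\Bigl(\frac{\sqrt n\log2}2+2nu+\frac{\pi^2}{2u}-\frac3{4\sinh u}\Bigr).
$$
Here we used $-\sum\log(1-q^j)\leq\pi^2/(6u)$ and
$\sum q^j(1-q^j)=1/(2\sinh u)$. For $u=\pi/(2\sqrt n)$ the exponent is
$$
\Bigl(2\pi+\frac{\log2}2-\frac3{2\pi}+o(1)\Bigr)\sqrt n ,
$$
and $3/(2\pi)-(\log2)/2>1/10$. This proves the first assertion. The second
follows from Remark~\ref{rem:bach} and Theorem~\ref{th:main}.\hfill$\Box$

\begin{remark}{\rm
Song, Wen and Zhang \cite[Theorem~1.1]{SWZ} proved that every branch datum of
prime degree that satisfies the Riemann--Hurwitz condition is realized by a
connected cover. So for prime $n$ each type counted in
Proposition~\ref{pr:typical} does have deformations. For $m=1$ and large prime
$n$, almost every type is thus a counterexample to the genus zero conjecture, and
all of its parameter curves have genus at least two.}
\end{remark}

\end{document}
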